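\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Homeo}{\mathsf{Homeo}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{A short proof that Higman's group is left-orderable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higman's group, orderable groups, free products, actions on the line}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rivas and Triestino that Higman's group is left-orderable, and so acts faithfully on the line by homeomorphisms. In place of their limit construction we use an action on the free product $\R*\R$ given by closed formulas. This action preserves the Dicks--\v{S}uni\'c order, because that order depends on the exponents of a word only through their signs.
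\end{abstract}

\maketitle

\section{Introduction}

In 1951, Higman \cite{Higman} proved that the group
\begin{equation}\label{eq:H}
H=\langle\, a,b,c,d \mid aba^{-1}=b^2,\ \ bcb^{-1}=c^2,\ \ cdc^{-1}=d^2,\ \ dad^{-1}=a^2\,\rangle
\end{equation}
is infinite and has no proper subgroup of finite index, and deduced that finitely generated infinite simple groups exist. These properties close the usual routes to a \emph{left-order} on $H$, that is, a total order invariant under left multiplication: $H$ does not map onto $\Z$, and it has no non-trivial finite-dimensional linear representation. Rivas and Triestino \cite{RT} nevertheless found such an order, settling a question of de Cornulier.

The aim of this note is to give a simpler proof of their theorem. Their argument, the only earlier one that we know of, has two steps. The first, which carries the difficulty, is to find a non-trivial action of $H$ on the line. They start from a ping-pong pair of homeomorphisms and a Denjoy blow-up of the affine action of the Baumslag--Solitar group. They then correct the other two generators infinitely many times, extracting square roots of homeomorphisms, and prove convergence by contraction estimates. The second step shows that the kernel of the action is free.

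In Section~\ref{sec:construction} we replace the first step by a formula. We let $H$ act on the set of words in $x^s$ and $y^t$ with \emph{real} exponents, that is, on the free product $P=\R*\R$. The generators $a$ and $c$ multiply on the left by $x$ and $y$. The generator $b$ multiplies the exponent of each letter $y^t$ by
\[
2^{\,2^{-s}},\qquad s=\text{the sum of the exponents of $x$ to the left of that letter},
\]
and $d$ does the same with $x$ and $y$ exchanged. The relations \eqref{eq:H} are then immediate. Moreover $b$ and $d$ never change the sign of an exponent, and from this it follows that the action preserves a total order on $P$. In Section~\ref{sec:faithful} we check that the kernel is free, and obtain:

\begin{thmA}[Rivas--Triestino]\label{t:main}
The group $H$ admits a left-order. Consequently it embeds in the group $\Homeo_+(\R)$ of increasing homeomorphisms of the line.
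\end{thmA}

The proof uses two standard facts: the structure theorem for groups acting on trees, and the embedding of countable left-orderable groups in $\Homeo_+(\R)$. We do not revisit the results of \cite{RT} on the circle and on $C^1$-actions.

The ingredients have the following sources. Real exponents were introduced by Glebsky \cite[\S5]{Glebsky}, who mapped $H$ to a Zappa--Sz\'ep product $(\R*\R)\bowtie(\R*\R)$, without considering orders. Up to conventions, our action is the action on the cosets of one factor of this product. (Orders on Zappa--Sz\'ep products in general are studied in \cite{Chouraqui}.) The order on $P$ is due to Dicks and \v{S}uni\'c \cite{DS}. The argument of Section~\ref{sec:faithful} is, with small changes, the second step of \cite[\S3]{RT}. Our contribution is the observation that Glebsky's action preserves the Dicks--\v{S}uni\'c order. We prove all that we need from these papers.

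\section{The construction of the action}\label{sec:construction}

\subsection{Preliminaries}

Let $X=\{x^s\mid s\in\R\}$ and $Y=\{y^t\mid t\in\R\}$ be two copies of the group $(\R,+)$, and let $P=X*Y$. We write $x=x^1$ and $y=y^1$. Each $w\in P$ is represented by a unique \emph{reduced} word $w_1\cdots w_n$, whose \emph{syllables} $w_i$ are non-trivial and lie alternately in $X$ and $Y$. Give each syllable the sign $\pm1$ of its exponent. Give each \emph{junction} $(w_i,w_{i+1})$ the sign $+1$ if it goes from $X$ to $Y$, and $-1$ if it goes from $Y$ to $X$. Put
\[
\tau(w)=\text{the sum of the signs of all syllables and junctions of $w$},\qquad \tau(1)=0.
\]

\begin{lem}[{\cite[\S4]{DS}}]\label{l:order}
The relation defined by $u\prec v\iff\tau(u^{-1}v)>0$ is a left-order on $P$.
\end{lem}

\begin{proof}
Left-invariance is clear. If $w$ has $n\ge1$ syllables, then $\tau(w)$ is a sum of $2n-1$ signs, so $\tau(w)\neq0$. Also $\tau(w^{-1})=-\tau(w)$. It remains to prove transitivity, which follows from
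\[
\tau(uv)\ \ge\ \tau(u)+\tau(v)-1\qquad(u,v\in P).
\]
We prove this by induction on the number of syllables of $u$. We may assume that $u,v\ne1$. Write $u=u'p$ and $v=qv'$, where $p$ is the last syllable of $u$ and $q$ is the first syllable of $v$.

If $p$ and $q$ lie in different factors, forming $uv$ creates one junction. If they lie in the same factor and $pq\ne1$, they merge into one syllable, which has the sign of $p$ or of $q$. In both cases $\tau(uv)=\tau(u)+\tau(v)\pm1$.

If $pq=1$, then $uv=u'v'$ and the signs of $p$ and $q$ cancel. When $u',v'\neq1$, the signs of the junctions before $p$ and after $q$ cancel too, so $\tau(u)+\tau(v)=\tau(u')+\tau(v')$ and induction applies. Otherwise $\tau(uv)=\tau(u')+\tau(v')$, which differs from $\tau(u)+\tau(v)$ by the sign of at most one junction.
\end{proof}

We denote by $\Aut(P,\prec)$ the group of increasing bijections of the ordered \emph{set} $P$.

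\subsection{Defining the four generators}

Let $\sigma\colon P\to\R$ be the homomorphism with $\sigma(x^s)=s$ and $\sigma(y^t)=0$. For $r\in\R$, define $\beta_r\colon P\to P$ by the following rule.
\begin{quote}
In a word, reduced or not, keep the letters from $X$, and multiply the exponent of each letter from $Y$ by $2^{\,r/2^{s}}$, where $s$ is the value of $\sigma$ on the part of the word to the left of that letter.
\end{quote}
The rule is compatible with deleting $x^0$ or $y^0$ and with merging two adjacent letters from the same factor, so $\beta_r$ is well defined on $P$. Directly from the rule, $\beta_0$ is the identity and
\begin{align}
\beta_r\circ\beta_{r'}&=\beta_{r+r'},\label{eq:flow}\\
\beta_r(uw)&=\beta_r(u)\,\beta_{r/2^{\sigma(u)}}(w),\label{eq:product}\\
\tau(\beta_r(w))&=\tau(w).\label{eq:signs}
\end{align}
The last identity holds because multiplying exponents by positive numbers keeps a reduced word reduced and changes none of its signs.

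Define $\delta_r$ in the same way, with the roles of $X$ and $Y$ exchanged. It satisfies the analogues of \eqref{eq:flow}--\eqref{eq:signs}, for the same reasons and with the same function $\tau$. Now set
\[
\bar a(w)=xw,\qquad \bar b=\beta_1,\qquad \bar c(w)=yw,\qquad \bar d=\delta_1.
\]

\begin{prop}\label{p:action}
Sending $a,b,c,d$ to $\bar a,\bar b,\bar c,\bar d$ defines a homomorphism $\varphi\colon H\to\Aut(P,\prec)$. The maps $\bar a,\bar c$ freely generate a free group, and $\bar b,\bar d$ have infinite order.
\end{prop}

\begin{proof}
The maps $\bar a$ and $\bar c$ are increasing bijections by Lemma~\ref{l:order}. The map $\bar b$ is a bijection by \eqref{eq:flow}. Taking $w=u^{-1}v$ in \eqref{eq:product} and using \eqref{eq:signs}, we get
\[
\tau\bigl(\bar b(u)^{-1}\,\bar b(v)\bigr)=\tau\bigl(\beta_{1/2^{\sigma(u)}}(u^{-1}v)\bigr)=\tau(u^{-1}v),
\]
so $\bar b$ is increasing. Taking $u=x$ and then $u=y$ in \eqref{eq:product}, we get
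\[
\beta_2(xw)=x\,\beta_1(w)\qquad\text{and}\qquad\beta_1(yw)=y^2\beta_1(w),
\]
that is, $\bar b^2\bar a=\bar a\bar b$ and $\bar b\bar c=\bar c^2\bar b$. These are the first two relations of \eqref{eq:H}. The same computations with $\delta_r$ show that $\bar d$ is an increasing bijection and give the other two relations.

Finally, $\bar a$ and $\bar c$ generate the free group $\langle x\rangle*\langle y\rangle\le P$ acting by left multiplication, while $\bar b^n(y)=y^{2^n}$ and $\bar d^n(x)=x^{2^n}$.
\end{proof}

\section{From $\varphi$ to a faithful action}\label{sec:faithful}

We use the following consequence of Bass--Serre theory. The trivial group counts as free.

\begin{lem}\label{l:tree}
Let $G$ be an amalgamated product or an HNN extension, and let $N$ be a normal subgroup of $G$. If $N$ meets the edge group trivially and meets each vertex group in a free group, then $N$ is free.
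\end{lem}

\begin{proof}
By normality, $N$ acts on the Bass--Serre tree of $G$ with trivial edge stabilizers and free vertex stabilizers. A group acting on a tree without inversions and with trivial edge stabilizers is the free product of a free group and some of its vertex stabilizers \cite[\S I.5.4, Theorem 13]{Serre}.
\end{proof}

\begin{lem}\label{l:kernel}
The group $K=\ker\varphi$ is free.
\end{lem}

\begin{proof}
We recall how Higman builds $H$ in three stages. Let $B_{gh}=\langle g,h\mid ghg^{-1}=h^2\rangle$. This is an HNN extension of $\langle h\rangle\cong\Z$, in which $g$ and $h$ have infinite order. Form
\[
H_1=B_{ab}*_{\langle b\rangle}B_{bc},\qquad H_2=B_{cd}*_{\langle d\rangle}B_{da}.
\]
In each $H_i$ the elements $a,c$ freely generate a free group $F$, since a relation between them would also hold between $\bar a$ and $\bar c$. Hence \eqref{eq:H} is a presentation of $H_1*_FH_2$. In particular all these groups are subgroups of $H$.

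By Proposition~\ref{p:action}, $K$ has trivial intersection with $\langle a\rangle$, $\langle b\rangle$, $\langle c\rangle$, $\langle d\rangle$ and $F$. Applying Lemma~\ref{l:tree} at each stage, we find that the four groups $K\cap B_{gh}$ are free, then that $K\cap H_1$ and $K\cap H_2$ are free, and then that $K$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a well-ordering of the set $P$. For distinct $f,g\in\Aut(P,\prec)$, put $f<g$ if $f(w)\prec g(w)$ at the first $w$ where they differ. This is a left-order on $\Aut(P,\prec)$. The countable free group $K$ embeds in $\langle x\rangle*\langle y\rangle\le P$, so it too has a left-order. Call $h\in H$ \emph{positive} if $\varphi(h)>\mathrm{id}$, or if $h\in K$ and $h>1$ in $K$. Products of positive elements are positive, the identity is not positive, and for $h\neq1$ exactly one of $h,h^{-1}$ is positive. So declaring $g<h$ when $g^{-1}h$ is positive gives a left-order on $H$.

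The second assertion follows, since a countable group with a left-order embeds in $\Homeo_+(\R)$ \cite[Theorem 6.8]{Ghys}.
\end{proof}

\begin{rem}
The kernel $K$ is not trivial, so this section cannot be skipped. Indeed, $e=a^{-1}ba$ acts as $\beta_{1/2}$, so $ece^{-1}$ acts as left multiplication by $y^{\sqrt2}$, which commutes with $\bar c$. But the commutator of $ece^{-1}$ and $c$ is a non-empty reduced word in the amalgam $H_1$.
\end{rem}

\begin{rem}
The same proof orders the groups
\[
\langle\, a,b,c,d\mid ab^{p_1}a^{-1}=b^{q_1},\ \ bc^{p_2}b^{-1}=c^{q_2},\ \ cd^{p_3}c^{-1}=d^{q_3},\ \ da^{p_4}d^{-1}=a^{q_4}\,\rangle
\]
for all positive integers $p_i\ne q_i$. Put $k_i=q_i/p_i$, and replace the multiplier $2^{\,r/2^s}$ by $k_2^{\,r/k_1^s}$ in $\beta_r$ and by $k_4^{\,r/k_3^s}$ in $\delta_r$. Then $\beta_{q_1}(xw)=x\beta_{p_1}(w)$ and $\beta_1(y^{p_2}w)=y^{q_2}\beta_1(w)$, and likewise for $\delta_r$, so Proposition~\ref{p:action} still holds. Lemma~\ref{l:kernel} holds too, because $\langle g,h\mid gh^pg^{-1}=h^q\rangle$ is again an HNN extension of $\langle h\rangle$.
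\end{rem}

\end{document}
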